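# A short proof that triconnected graphs compute Kontsevich's graph cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willwacher proved that the Kontsevich graph complex is quasi-isomorphic to its quotient spanned by triconnected graphs. We give a short, self-contained proof. We mark a smallest part of the graph that is attached to the rest at no more than two vertices, together with one of these vertices. Graphs then cancel in pairs along a single edge. No decomposition theory of graphs is used, and the same argument removes cut vertices and separation pairs.

## 1. The theorem and previous work

We work over a field of characteristic zero. A *graph* is finite, connected and simple, and all its vertices have valence at least 3. It is *biconnected* if it cannot be disconnected by deleting one vertex, and *triconnected* if it cannot be disconnected by deleting at most two.

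Let $\mathsf G_n$ be the Kontsevich graph complex, recalled in §2. Let $\mathsf G_n^{bi}$ and $\mathsf G_n^{tri}$ be its quotients by the spans of the non-biconnected and the non-triconnected graphs, respectively.

**Theorem.** *For every integer $n$, the projections $\mathsf G_n\to\mathsf G_n^{bi}$ and $\mathsf G_n\to \mathsf G_n^{tri}$ are quasi-isomorphisms.*

**Previous work.** The biconnected statement is due to Conant, Gerlits and Vogtmann [CGV]; see also [W1, Appendix F] and [DR, §5]. The triconnected statement is the main theorem of Willwacher [W2], whose proof is the only one I know. It uses:

1. the biconnected statement;
2. the existence and uniqueness of the SPQR tree of a biconnected graph;
3. a case analysis of how this tree changes when an edge in an S, P or R node is contracted;
4. a homotopy that sums over edge insertions in an S node, and a computation of its commutator with the differential.

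Brück [B] recently proved a topological counterpart for the boundary of Outer space. He also treats cut vertices and separation pairs in separate steps, and he notes that his result does not directly imply the statements about graph complexes.

**What is new.** The contribution of this paper is the proof, which needs none of (1)–(4). We filter by the size and number of the smallest separations. The biconnected statement comes out as part of the conclusion. The cancellation is a bijection given by contracting one edge, so no homotopy identity has to be checked. Apart from the definition of $\mathsf G_n$ and the long exact cohomology sequence, everything used is proved below.

**Ideas taken from elsewhere.** Describing separations by sets of edges goes back to Tutte [T]. Smallest separations, called atoms, were studied in a vertex version by Watkins [Wa] and Mader [M]. Uncrossing by submodularity is standard; see [G]. Pulling part of a graph away along a new edge appears in [CGV] and [W2], and a similar cancellation at a marked vertex appears in [LV]. As in [CGV] and [W2], we deal with symmetries by marking and averaging.

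## 2. The complex

For $n$ even, an orientation $o$ of a graph $\gamma$ is an ordering of its edges, up to even permutations. For $n$ odd, it is an ordering of its vertices and half-edges, up to even permutations. The space $\mathsf G_n$ is spanned by the pairs $(\gamma,o)$, modulo isomorphism and the relation $(\gamma,-o)=-(\gamma,o)$. A graph with vertex set $V$ and edge set $E$ has degree $(n-1)|E|-n(|V|-1)$.

Call an edge $e$ *admissible* if it lies in no triangle. Equivalently, the contraction $\gamma/e$ is simple, and hence is again a graph. We identify the edges of $\gamma/e$ with the edges of $\gamma$ other than $e$. The differential is
$$d(\gamma,o)=\sum_{e\text{ admissible}}(\gamma/e,\,o_e).$$

We use only the standard formal properties of the induced orientation $o_e$, which hold for both parities of $n$. It is natural under isomorphisms, and
$$(-o)_e=-o_e,\qquad (o_e)_f=-(o_f)_e .$$
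If $e$ is admissible in $\gamma$ and $f$ is admissible in $\gamma/e$, then the same holds with $e$ and $f$ exchanged, because a triangle through $f$ would survive in $\gamma/e$. Thus the terms of $d^2$ cancel in pairs.

The differential preserves the loop order $g=|E|-|V|+1$, so we fix $g$. Since $3|V|\le 2|E|$, we have $|V|\le 2g-2$. Only finitely many graphs therefore occur, up to isomorphism.

## 3. Atoms

Let $X$ be a set of edges of a graph, with complement $X^c$. Let $\partial X$ be the set of vertices incident both to an edge of $X$ and to an edge of $X^c$. Put $\lambda(X)=|\partial X|$. Then $\lambda(X)=\lambda(X^c)$, and
$$\lambda(X\cap Y)+\lambda(X\cup Y)\le\lambda(X)+\lambda(Y).\tag{S}$$
Indeed, a vertex of $\partial X\cap\partial Y$ contributes 2 to the right side. At any other vertex, one of $X,Y$ contains all or none of the incident edges, and the vertex contributes equally to both sides.

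**Definition.** A *piece* is a set $X$ of edges with
$$|X|\ge2,\qquad |X^c|\ge 2,\qquad \lambda(X)\le2 .$$
Its *size* is the pair $(\lambda(X),|X|)$, and sizes are ordered lexicographically. An *atom* is a piece of smallest size. A *marking* is a pair $(A,u)$, where $A$ is an atom and $u\in\partial A$.

The complement of a piece is a piece. Since graphs are connected, a piece has $\lambda=1$ or $\lambda=2$.

**Lemma 1.** *Every piece has at least three edges. For $j\in\{1,2\}$, a graph has a piece with $\lambda\le j$ if and only if it can be disconnected by deleting at most $j$ vertices.*

*Proof.* Two edges of a simple graph cover at least three vertices. So a piece $X$ touches a vertex $x\notin\partial X$. All edges at $x$ lie in $X$, whence $|X|\ge3$. Likewise there is a vertex $y$ all of whose edges lie in $X^c$. Every path from $x$ to $y$ passes through $\partial X$, so deleting $\partial X$ disconnects the graph.

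Conversely, suppose that deleting a set $S$ of at most $j$ vertices disconnects the graph. Choose one of the resulting components, and let $X$ consist of all edges with an endpoint in it. Then $\partial X\subseteq S$ and $|X|,|X^c|\ge3$. ∎

Hence every non-triconnected graph $\gamma$ has atoms. If it has $k$ atoms, of size $(j,m)$, we define its *type* to be
$$\tau(\gamma)=(j,\,m,\,-k).$$
Types are also ordered lexicographically. Thus a lower type means smaller atoms, or more atoms of the same size.

**Lemma 2.** *Let $e$ be an admissible edge of a non-triconnected graph $\gamma$. Then $\gamma/e$ is not triconnected, and $\tau(\gamma/e)\le\tau(\gamma)$. If the types are equal, then $e$ lies in no atom, and contraction induces a bijection from the markings of $\gamma$ to those of $\gamma/e$.*

*Proof.* Let $A$ be an atom of $\gamma$. The boundary of $A\setminus\{e\}$ in $\gamma/e$ is contained in the image of $\partial A$. To see this at the merged vertex, note that if neither end of $e$ is in $\partial A$, then all edges at both ends lie on the same side as $e$. Since $|A|,|A^c|\ge3$, the set $A\setminus\{e\}$ is a piece of $\gamma/e$. Its size is at most that of $A$.

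So either the atoms of $\gamma/e$ are smaller than those of $\gamma$, and the type drops, or they have the same size. In the second case every atom $A$ of $\gamma$ avoids $e$ and remains an atom, and $\partial A$ maps bijectively onto its new boundary. Hence $\tau(\gamma/e)\le\tau(\gamma)$, with equality exactly when $\gamma/e$ has no further atoms. ∎

## 4. Stalks

Let $(A,u)$ be a marking. At least one edge at $u$ lies outside $A$. If there is exactly one, we call it the *stalk* of the marking. The next two lemmas will let us contract or create a stalk without changing the type.

**Lemma 3.** *Let $(A,u)$ be a marking. Then at least two edges at $u$ lie in $A$. If there is a stalk $e=uw$, then no edge at $w$ lies in $A$, and $e$ is admissible.*

*Proof.* Let $f=ux$ be any edge of $A$ at $u$. The boundary of $A\setminus\{f\}$ is contained in $\partial A\cup\{x\}$. It has more than $\lambda(A)$ elements, since otherwise $A\setminus\{f\}$ would be a smaller piece than $A$. Therefore $u\in\partial(A\setminus\{f\})$ and $x\notin\partial A$. In other words, $u$ has a second edge in $A$, and all edges at $x$ lie in $A$.

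Now let $e=uw$ be a stalk. If $w$ had an edge in $A$, then $w\in\partial A$. The set $A\cup\{e\}$ would then be a piece with boundary contained in $\partial A\setminus\{u\}$, hence of smaller size than $A$. So $w$ has no edge in $A$. By the first paragraph, every other neighbour of $u$ has all its edges in $A$, and so is not adjacent to $w$. Thus $e$ lies in no triangle. ∎

**Lemma 4.** *Let $e=uw$ be an admissible edge of a graph $\gamma'$, and put $\gamma=\gamma'/e$. Let $A$ be a set of edges of $\gamma'$ that contains all edges at $u$ except $e$, and no edge at $w$. If $A$ is an atom of either $\gamma$ or $\gamma'$, then both graphs are non-triconnected and $\tau(\gamma)=\tau(\gamma')$.*

*Proof.* Let $B$ be the complement of $A$ in $\gamma$. Call a set of edges *one-sided* if it is contained in $A$ or in $B$.

A one-sided set touches at most one of $u,w$ in $\gamma'$. If it touches one, then that vertex is in its boundary in $\gamma'$, and the merged vertex is in its boundary in $\gamma$. So it has the same value of $\lambda$ in both graphs. Since $|A|,|B|\ge2$, the two graphs have the same one-sided pieces, with the same sizes.

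In particular, $A$ and $B$ are pieces of both graphs. Put $j=\lambda(A)=\lambda(B)$. Then
$$\lambda(Y)\ge j\quad\text{for every nonempty one-sided set }Y.\tag{$*$}$$
For $|Y|=1$ this holds because $\lambda(Y)=2$. For $|Y|\ge 2$ it holds because $A$ is an atom of one of the two graphs.

*Claim: every atom $X$ of $\gamma$ is one-sided.* Suppose that $X$ meets both $A$ and $B$. We work in $\gamma$, using only $(*)$ and the fact that $A,B$ are complementary pieces. These facts are symmetric in $A$ and $B$. As $|X|\ge3$, we may therefore assume $|X\cap A|\ge2$.

The set $X\cap A$ has fewer edges than the atom $X$, so $\lambda(X\cap A)>\lambda(X)$. By (S),
$$\lambda(B\setminus X)=\lambda(X\cup A)<\lambda(A)=j .$$
By $(*)$, the set $B\setminus X$ is empty, so $B\subsetneq X$. Then $X^c\subseteq A$, and $(*)$ gives $\lambda(X)=\lambda(X^c)\ge j=\lambda(B)$. Thus $B$ is a smaller piece than $X$. This contradiction proves the claim.

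Consequently every atom of $\gamma$ is a piece of $\gamma'$ of the same size. So either $\gamma'$ has smaller atoms, or it has at least as many atoms of the same size. That is, $\tau(\gamma')\le\tau(\gamma)$. Lemma 2 gives the opposite inequality. ∎

## 5. Proof of the theorem

**Step 1: filter by type.** By Lemma 2, the non-triconnected graphs of type at most $t$ span a subcomplex $K_{\le t}$ of $\mathsf G_n$. In fixed loop order, these subcomplexes form a finite filtration of $\ker(\mathsf G_n\to\mathsf G_n^{tri})$. By Lemma 1, the kernel of $\mathsf G_n\to\mathsf G_n^{bi}$ is spanned by the graphs whose type has $j=1$, so it is one stage of this filtration.

It therefore suffices to show that each quotient
$$K_t=K_{\le t}/K_{<t},\qquad t=(j,m,-k),$$
is acyclic. This complex is spanned by the graphs of type $t$. Its differential sums over the admissible contractions that preserve the type.

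**Step 2: add a marking.** Let $M$ be spanned by the oriented graphs of type $t$ equipped with a marking, modulo marking-preserving isomorphisms and the orientation relation. Define $d$ as in $K_t$, carrying the marking along by Lemma 2.

If $\gamma$ and $\gamma/e/f$ have type $t$, then so do both $\gamma/e$ and $\gamma/f$, again by Lemma 2. So the terms of $d^2$ still cancel in pairs, and $M$ is a complex.

Forgetting the marking is a chain map $M\to K_t$. By the bijection in Lemma 2, summing over all markings is a chain map $K_t\to M$. A graph of type $t$ has exactly $jk$ markings, so the composite $K_t\to M\to K_t$ is multiplication by $jk\ne0$. It therefore suffices to show that $M$ is acyclic.

**Step 3: cancel along the stalk.** Write $M=M_1\oplus M_0$ as a graded vector space, where $M_1$ is spanned by the marked graphs with a stalk and $M_0$ by those without. Let $p\colon M\to M_0$ be the projection. We show that
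$$\varphi=p\circ d\colon M_1\longrightarrow M_0$$
is an isomorphism.

Consider a graph with marking $(A,u)$ and stalk $e=uw$. By Lemmas 3 and 4, the contraction of $e$ is admissible and preserves the type. The result has no stalk, because $w$ brings at least two edges outside $A$ to the marked vertex. Any other edge contracted by $d$ lies outside $A$, by Lemma 2. It is therefore not incident to $u$, and $e$ is still a stalk after its contraction. Hence $\varphi$ is just the contraction of the stalk.

Conversely, let $(\gamma,o)$ have a marking $(A,u)$ with no stalk. Then $u$ has at least two edges outside $A$, and by Lemma 3 it has at least two in $A$. Move the edges at $u$ that lie outside $A$ to a new vertex $w$, and add the edge $e=uw$. The result $\gamma'$ is connected, simple and at least trivalent, and $\gamma'/e=\gamma$. It has type $t$ by Lemma 4. By Lemma 2, $(A,u)$ is a marking of $\gamma'$, and its stalk is $e$. Give $\gamma'$ the unique orientation $o'$ with $o'_e=o$.

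This construction respects isomorphisms and reversal of orientation, so it defines a linear map $M_0\to M_1$. It is a right inverse of $\varphi$ by construction. It is also a left inverse, since by Lemma 3 the far end of a stalk has no edge in $A$. So $\varphi$ is an isomorphism.

Finally, let $z\in M$ satisfy $dz=0$, and put $y=\varphi^{-1}(pz)$. Then $p(z-dy)=0$, so $z-dy\in M_1$. Moreover,
$$\varphi(z-dy)=p\,d(z-dy)=0.$$
Hence $z=dy$. Thus $M$ is acyclic, and the theorem follows. ∎
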